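\documentclass[runningheads, envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\srt}[2]{(#1_{\downarrow})_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iv}{iv}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\title{Decreasingly Minimal Resource Sharing: Nearly Tight Oracle Bounds and
Approximation Beyond the Second Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Decreasingly Minimal Resource Sharing}
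\institute{}
\maketitle

\begin{abstract}
In the resource sharing problem, $n$ customers choose load vectors on $m$ resources
from convex sets that are given by linear minimization oracles. A solution is
decreasingly minimal if it minimizes the largest total load, then the second largest,
and so on. Blankenburg showed how to approximate the two largest entries of this
solution and left the third entry and beyond open.

We settle this question. For general convex sets, no algorithm that stops after
finitely many oracle calls approximates the three largest entries. Now suppose the sets
are integral polytopes and all loads are at most $U$. Then the $k$ largest entries can
be approximated with $(n+m)\,\delta^{-2}\,\mathrm{poly}(k,\log(mU/\delta))$ calls,
where $\delta$ is the error relative to the largest load.

Our main result is a deterministic polynomial-time algorithm that finds the
decreasingly minimal solution of an integral instance \emph{exactly}, with
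$\cO(m^2\log m\log(mU))$ calls per customer. Up to logarithmic factors, this saves a
factor $m$ over solving one linear program per level. For one customer and $U\ge m^5$,
we prove that every randomized algorithm needs $\Omega(m^2\log U/\log(m\log U))$ calls,
even for minimizing only the largest load exactly. So all $m$ levels together cost
essentially no more than the first.

\keywords{Resource sharing \and Decreasing minimization \and Leximin \and Oracle
complexity}
\end{abstract}

\section{Introduction}
\subsection{Problem description}

Let $\cC$ be a set of $n$ \emph{customers} and $\cR$ a set of $m\ge2$ \emph{resources}.
Customer $C$ has a non-empty compact convex \emph{block} $X_C\subseteq\R^m_{\ge0}$, and
the attainable load vectors form the set $\cX:=\sum_{C\in\cC}X_C$. We can access a block
only through its \emph{block solver} $f_C$. Given prices $y\in\R^m_{\ge0}$, it returns a
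point of $X_C$ that minimizes $\inp{y}{\cdot}$. All block solvers in this paper are
exact. Min-max resource sharing asks for $\lambda^*:=\min_{x\in\cX}\|x\|_\infty$.

This objective ignores everything below the worst load. In global routing, for example,
one unavoidable hotspot makes it indifferent to the congestion on the rest of the chip
\cite{Bla21}. The standard refinement is the following. Let $x_\downarrow$ be the vector
$x$ sorted in decreasing order. Write $x\preceq x'$ if $x_\downarrow$ is
lexicographically at most $x'_\downarrow$, and $x\prec x'$ if it is strictly smaller.
The set $\cX$ has a unique $\preceq$-minimal point. It is called \emph{decreasingly
minimal}, and we denote it by $\lambda$.

\begin{problem}[Decreasingly minimal resource sharing]\label{prob:exact}
Compute points $x^{(C)}\in X_C$ with $\sum_{C\in\cC}x^{(C)}=\lambda$.
\end{problem}

\begin{problem}[Approximating the $k$ largest entries]\label{prob:topk}
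Given $k\le m$ and $\delta\in(0,1]$, compute $x\in\cX$ with
\begin{equation}\label{eq:topk}
\srt{x}{j}\le\srt{\lambda}{j}+\delta\lambda^*\qquad\text{for } j=1,\dots,k .
\end{equation}
\end{problem}

Blankenburg \cite{Bla21} solved Problem~\ref{prob:topk} for $k=2$ with
$\cO((n+m)\delta^{-2}\log m)$ oracle calls. He showed that his algorithm fails for $k=3$
and left open how to handle the remaining entries.

Blocks in applications are usually convex hulls of combinatorial objects such as paths
or trees. We call an instance \emph{integral with bound $U$} if all blocks are integral
polytopes, the block solvers return integral points, and $\cX\subseteq[0,U]^m$ for a
known integer $U\ge1$. Rational instances take this form after scaling.

\subsection{Our contribution}

The usual method for Problem~\ref{prob:exact} finds the levels of $\lambda$ from the top
down and solves up to $m$ linear programs. Each of them may need $\Theta(m\log(mU))$
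bits of precision. With a cutting-plane method this gives $\cO(m^3\log(mU))$ calls per
customer, and we know of no better bound for general integral blocks. We reduce it to
$\cO(m^2\log m\log(mU))$ and prove that, for one customer, this is optimal up to
logarithmic factors.

The improvement rests on the fact that the levels cannot all be ill-conditioned. Their
optimal prices expose a decreasing sequence of faces. We show that the precision needed
for the \emph{whole sequence} is $\cO(m\log(mU))$ bits, which is also the bound for a
single face. The difficulty is that we do not know which levels need the bits, and we
cannot afford to verify each level. We therefore guess the levels at low precision and
repair the guesses on a doubling schedule.

For Problem~\ref{prob:topk}, we show that the case $k=3$ cannot be solved on general
convex blocks by any algorithm. On integral instances, we solve it for every $k$. For
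fixed $k$, the number of calls is that of \cite{Bla21} up to logarithmic factors, and
the hotspots receive exactly their optimal loads.

\subsection{Related work}

Block-angular resource sharing goes back to Grigoriadis and Khachiyan \cite{GK94}.
Algorithms with a near-linear number of calls \cite{MRV11,Bla21} combine multiplicative
prices with the step sizes of Garg and K\"onemann \cite{GK07}. Recent work treats mixed
block constraints \cite{Kol26} and explicit packing programs \cite{DK26}. Blankenburg,
Ellerbrock, Kesselheim, and Vygen \cite{BEKV25} approximate any ordered norm with a
near-linear number of calls. Their bound is polynomial in the inverse accuracy, whereas
deriving \eqref{eq:topk} from an ordered norm calls for very steep weights and very high
accuracy.

Decreasingly minimal solutions are well understood for single-source flows and base
polyhedra \cite{Meg74,Fuj80,FM22}. For general linear programs, see Nace and Orlin
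\cite{NO07}; polynomial solvability in the oracle model follows from \cite{GLS88}. After
the reflection $x\mapsto U\mathbf 1-x$, the case of one customer is the problem of
finding a \emph{leximin} lottery from an oracle that maximizes weighted welfare. This
problem is solved level by level, for example, in the selection of citizens' assemblies
\cite{FGG21}. Hartman et al.\ \cite{HHAS23,HAHS24} study it with approximate oracles.
Their guarantees are stated in a relaxed lexicographic order and differ from the
entrywise bound \eqref{eq:topk}.

We use several known ideas. Frank and Tardos \cite{FT87} showed that short vectors can
imitate lexicographic objectives. Our cutting-plane routine uses inscribed ellipsoids
\cite{TKE88,Kha90}. It detects tight constraints from approximate Farkas certificates,
like Dadush, V\'egh, and Zambelli \cite{DVZ22}. It keeps its progress when the dimension
drops, like the method of Jiang \cite{Jia22}, and it does so by thickening the
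localization set, as in contextual search \cite{LPS21}. Section~\ref{sec:topk} uses
capped weights (see, e.g., \cite{BHK09}) and a working set in the manner of Clarkson
\cite{Cla95}. The lower bound combines the nested intervals of Nemirovski and Yudin
\cite{NY83} with an encoding of long numbers by small coefficients, as in the lower bound
for learning halfspaces \cite{MT94}.

\subsection{Outline}

Section~\ref{sec:main} proves the following theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
On integral instances with bound $U$, Problem~\ref{prob:exact} can be solved
deterministically with $\cO(m^2\log m\log(mU))$ calls to each block solver and
polynomial additional time.
\end{theorem}

Section~\ref{sec:topk} proves the two results on Problem~\ref{prob:topk}.

\begin{theorem}\label{thm:impossible}
Let $n=1$, $m=k=3$, and $\delta<1/8$. No randomized algorithm that halts almost surely
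solves Problem~\ref{prob:topk} with probability at least $2/3$ on every compact convex
block.
\end{theorem}

\begin{theorem}\label{thm:topk}
Consider an integral instance with bound $U$. Let $k\le m$, $\delta\in(0,1]$, and
$\tau:=\srt{\lambda}{k}+\delta\lambda^*$. One can deterministically compute $x\in\cX$
with
\[
x_r=\lambda_r\ \text{ if }\lambda_r>\tau,\qquad x_r\le\tau\ \text{ otherwise},
\]
using $\cO(k^8(n+m)\delta^{-2}\log^3(mU/\delta))$ oracle calls in total and polynomial
additional time. In particular, $x$ satisfies \eqref{eq:topk}.
\end{theorem}

Section~\ref{sec:lower} proves the lower bound.

\begin{theorem}\label{thm:lower}
There is a constant $k_0$ such that the following holds for $m\ge k\ge k_0$ and
$U\ge k^5$. Every randomized algorithm that solves Problem~\ref{prob:topk} for
$\delta=1/7$ with probability at least $2/3$ needs
\[
\Omega\left(\frac{k^2\log U}{\log(k\log U)}\right)
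\]
calls on some integral instance with one customer and bound $U$. The same holds for
computing an exact minimizer of $\|x\|_\infty$ over $\cX$.
\end{theorem}

For $k=m$, this matches Theorem~\ref{thm:main} up to a factor
$\cO(\log m\log(m\log U))$. It also shows that approximating all entries is essentially
as expensive as computing them exactly.

\subsection{Remarks on notation}

We write $|x|$ for the Euclidean norm, $B$ for the unit ball, and $\Pi_W$ for the
orthogonal projection onto a subspace $W$. The restriction of $x$ to an index set $S$ is
$x_S$. The vector $x\vee\tau$ has the entries $\max\{x_r,\tau\}$, and
$t^+:=\max\{t,0\}$. We put $H_\tau:=\{r\in\cR:\lambda_r>\tau\}$.

We have $x\prec x'$ if and only if the largest value that occurs with different
multiplicities in the two vectors occurs more often in $x'$. Hence comparisons can be
concatenated, and common entries can be cancelled. Moreover, $x\le x'$ implies
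$x\preceq x'$, and $x\preceq x'$ implies $x\vee\tau\preceq x'\vee\tau$. The next lemma
is a form of the familiar bottleneck property of max-min fair solutions.

\begin{lemma}\label{lem:trunc}
Let $T\supseteq H_\tau$ and $x\in\cX$. If $x_T\vee\tau\preceq\lambda_T\vee\tau$, then
$x_T\vee\tau=\lambda_T\vee\tau$. In particular, $\lambda_{H_\tau}$ is the decreasingly
minimal point of the projection of $\cX$ to $H_\tau$.
\end{lemma}
\begin{proof}
Suppose that $x$ and $\lambda$ differ on $H_\tau$. Let $\theta>\tau$ be the largest value
$\lambda_r$ with $x_r\ne\lambda_r$. If $x_r\le\theta$ for all $r$ with
$\lambda_r=\theta$, then $\lambda+t(x-\lambda)\prec\lambda$ for small $t>0$, which is
impossible. So $x_T\vee\tau$ contains all entries of $\lambda$ above $\theta$, and at
least one more entry above $\theta$. This contradicts the assumption. Thus $x=\lambda$
on $H_\tau$. Cancelling these entries shows $x_r\le\tau$ on $T\setminus H_\tau$. \qed
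\end{proof}

\section{Proof of the main theorem}\label{sec:main}

A \emph{pass} calls every block solver with the same prices and adds up the answers. It
returns an integral point of $\cX$ of minimum cost. In this section, we use the oracles
only through passes.

Put $d:=m+1$, $\Gamma:=dU$, and $L:=\lceil\log_2(3\Gamma)\rceil$. The \emph{generators}
are the vectors $(v,1)$ with $v\in\cX\cap\Z^m$ and the \emph{unit generators} $(e_r,0)$
with $r\in\cR$. They are integral and have length at most $\Gamma$. They generate a
pointed, full-dimensional cone $\cK\subseteq\R^d$. A vector $(p,1)$ lies in $\cK$ if and
only if $p\ge x$ for some $x\in\cX$. We call $a\in\R^d$ \emph{valid} on a face $F$ of
$\cK$ if $\inp{a}{g}\ge0$ for all generators $g\in F$.

\subsection{The depth of a face}

For a face $F$ of $\cK$, let $\Z_F$ be the lattice $\Z^d\cap\lin F$, where $\lin$ denotes
the linear span. Define the \emph{depth} of $F$ by
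\[
\Phi(F):=\log_2\det\Z_F+2L\,(d-\dim F).
\]
Then $\Phi(\cK)=0$. Since $\lin F$ has a basis of generators, we have
$\det\Z_F\le\Gamma^{\dim F}$, and so $\Phi(F)\le2dL$. The algorithm never computes
depths. We use them to measure how much precision is needed to get from one face to
another.

\begin{lemma}\label{lem:depth}
Let $F''\subseteq F$ be faces of $\cK$. If $F''\ne F$, then
$\Phi(F'')\ge\Phi(F)+L$. Moreover, there is a vector $a$ with $|a|\le1$ that vanishes on
$F''$ and satisfies
\[
\inp{a}{g}\ge2^{\Phi(F)-\Phi(F'')}\qquad\text{for all generators }g\in F\setminus F''.
\]
\end{lemma}
\begin{proof}
We use induction on $\dim F-\dim F''$. If $F''=F$, take $a=0$. Otherwise, let $F'$ be a
facet of $F$ that contains $F''$, and let $\nu\in\lin F$ be its inner unit normal. The
values of $\inp{\nu}{\cdot}$ on $\Z_F$ are the integer multiples of
$\eta:=\det\Z_F/\det\Z_{F'}$. Hence every generator $g\in F\setminus F'$ satisfies
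$\eta\le\inp{\nu}{g}\le\Gamma$. It follows that
\[
\Phi(F')-\Phi(F)=2L-\log_2\eta\ge\max\{L,\ \log_2(3\Gamma/\eta)\}.
\]
Let $a'$ be the vector for the pair $F''\subseteq F'$, and put
$a:=\frac{\eta}{3\Gamma}a'+\frac23\nu$. Then $|a|\le1$. On $F'$, we have
$\inp{a}{\cdot}=\frac{\eta}{3\Gamma}\inp{a'}{\cdot}$. A generator $g\in F\setminus F'$
satisfies $\inp{a}{g}\ge-\eta/3+2\eta/3\ge\frac{\eta}{3\Gamma}$. Since
$\frac{\eta}{3\Gamma}\ge2^{\Phi(F)-\Phi(F')}$, the claim follows. \qed
\end{proof}

\subsection{An exact search whose cost depends only on a gap}

For a convex body $P\subseteq\R^d$, let $\iv(P)$ be the largest volume of an ellipsoid in
$P$. An ellipsoid $E\subseteq P$ is \emph{good} if $\vol E\ge0.99\iv(P)$. For an
explicitly given polytope, a good ellipsoid can be found in polynomial time \cite{KT93}.
We need a version of the inequality of \cite{TKE88,Kha90} for shallow cuts.

\begin{lemma}\label{lem:ell}
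Let $E\subseteq P$ be good with center $c$. Let $u\ne0$ and
$\omega:=\max_{x\in E}\inp{u}{x-c}$. Then
\begin{itemize}
\item[(i)] $\inp{u}{x-c}\le6d\omega$ for all $x\in P$;
\item[(ii)] $P':=\{x\in P:\inp{u}{x-c}\ge-\omega/9\}$ satisfies
$\iv(P')\le0.96\iv(P)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Assume $E=B$ and let $x\in P$. Then $P$ contains $(1-1/d)B+[0,x/d]$. This set
contains an ellipsoid with one semi-axis $|x|/(2d)$ and all other semi-axes $1-1/d$.
Hence $|x|/(2ed)\le1/0.99$, and so $|x|\le6d$.

(ii) Let $E'\subseteq P'$ be an ellipsoid. After an affine transformation, we have
$E=c+AB$ and $E'=-c+A^{-1}B$ for a positive diagonal matrix $A$, and we may assume
$|u|=1$. The support function $h$ of $P$ satisfies $h(v)-\inp{c}{v}\ge|Av|$ and
$h(v)+\inp{c}{v}\ge|A^{-1}v|$. Adding and multiplying these inequalities gives
\[
h(v)\ge\tfrac12|(A+A^{-1})v|\qquad\text{and}\qquad h(v)^2\ge|v|^2+\inp{c}{v}^2 .
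\]
Thus $\iv(P)/\vol B$ is at least $\det\frac12(A+A^{-1})$ and at least $\sqrt{1+|c|^2}$.
If a diagonal entry of $A$ lies outside $[2/3,3/2]$, the first bound is at least $13/12$.
Otherwise, $E'\subseteq P'$ gives $2|c|\ge|A^{-1}u|-|Au|/9\ge1/2$. In both cases,
$\iv(P)^2\ge\frac{17}{16}(\vol B)^2=\frac{17}{16}\vol E\vol E'$. The claim follows
because $16/(17\cdot0.99)<0.96$. \qed
\end{proof}

Let $F$ be a face of $\cK$. Suppose that we have a \emph{test} which, given $a$, either
confirms that $a$ is valid on $F$ or returns a generator $g\in F$ with $\inp{a}{g}<0$.
Let $q:[-1,\bar\theta]\to\R^d$ be a continuous, piecewise linear path whose increments
are non-negative combinations of unit generators in $F$. If $a$ is valid on $F$, then
$\inp{a}{q(\cdot)}$ is non-decreasing. If this function is negative at $-1$ and
non-negative at $\bar\theta$, we denote its smallest zero by $\theta(a)$.

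Algorithm~\ref{alg:search} tries to maximize $\theta(a)$. In its description, $D$ always
stands for the current cone
\[
D:=\{x\in W:\inp{x}{g}\ge0\text{ for all }g\in G\}.
\]

\begin{algorithm}[t]
\caption{$\textsc{Search}(F,q,\gamma)$ for $\gamma\in(0,1]$}\label{alg:search}
\begin{algorithmic}[1]
\State $\epsilon\gets\gamma/(10^4d^3\Gamma)$, \ $P\gets[-2,2]^d$, \ $W\gets\R^d$, \
$\theta\gets-1$, \ $\mathit{best}\gets\mathit{none}$
\State $G\gets$ the set of unit generators in $F$
\Loop
\State Find a good ellipsoid in $P$ with center $c$, and $z\in\frac{\epsilon}{d}\Z^d$
with $|z-c|\le\epsilon$
\State $a\gets$ the point of $D$ closest to $z$
\If{$|a-z|>3\epsilon$}
\State $u\gets a-z$ \label{l:far}
\ElsIf{the test returns a generator $g\in F$ with $\inp{a}{g}<0$}
\State $G\gets G\cup\{g\}$, \ $u\gets\Pi_Wg$ \label{l:gen}
\Else
\State \textbf{if} $\inp{a}{q(\bar\theta)}<0$ \textbf{then return} \textit{none}
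\label{l:fail}
\State \textbf{if} $\inp{a}{q(\theta)}<0$ \textbf{then} $\theta\gets\theta(a)$, \
$\mathit{best}\gets a$
\State $u\gets-\Pi_Wq(\theta)$ \label{l:obj}
\State \textbf{if} $u=0$ \textbf{then return} \textit{best} \label{l:stop}
\EndIf
\State Scale $u$ such that $1\le|u|\le2$, and set
$P\gets\{x\in P:\inp{u}{x}\ge-2\epsilon\}$
\If{some $g\in G$ has $\Pi_Wg\ne0$ and $\inp{g}{x}<\gamma$ for all $x\in P\cap D$}
\label{l:thin}
\State $W\gets W\cap g^\perp$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
Algorithm~\ref{alg:search} stops after $\cO(d\log(d\Gamma/\gamma))$ iterations. It
returns \textit{none} or a vector $a$ that is valid on $F$ and for which $\theta(a)$ is
defined.

Suppose that $q(\theta^*)\in F$ for some $\theta^*\in(-1,\bar\theta]$, and that some
$a^*\in B$ satisfies
\begin{itemize}
\item[(a)] $\inp{a^*}{g}=0$ or $\inp{a^*}{g}\ge\gamma$ for every generator $g\in F$, and
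\item[(b)] $\inp{a^*}{q(t)}<0$ for all $t<\theta^*$.
\end{itemize}
Then the algorithm returns a vector $a$ with $\theta(a)=\theta^*$.
\end{lemma}

The result is exact, yet the bound does not depend on the bit size of $q$.

\begin{proof}
Put $D^\theta:=\{x\in D:\inp{x}{q(\theta)}\le0\}$. This cone only shrinks during the
run, because $G$ and $\theta$ grow, $W$ shrinks, and $G$ contains all unit generators in
$F$. In each of the lines \ref{l:far}, \ref{l:gen}, and \ref{l:obj}, the vector $u$ is
non-negative on the updated cone $D^\theta$. Therefore, we always have
\begin{equation}\label{eq:thick}
(D^\theta\cap B)+\epsilon B\subseteq P .
\end{equation}

\emph{Termination.} We show that every complete iteration multiplies $\iv(P)$ by at most
$0.96$ or reduces $\dim W$. This suffices, because \eqref{eq:thick} gives
$(\epsilon/d)^d\le\iv(P)\le4^d$.

Let $u$ be the scaled vector. If it comes from line~\ref{l:far}, then $\inp{u}{a}=0$ and
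$\inp{u}{c}\le|u|(\epsilon-|a-z|)<-2\epsilon$. So Lemma~\ref{lem:ell}(ii) applies. In the
other two cases, $|a-c|\le4\epsilon$ and $\inp{u}{a}\le0$. Thus
$\inp{u}{c}\le8\epsilon$, and the new polytope satisfies $\inp{u}{x-c}\ge-10\epsilon$.
If $\omega\ge90\epsilon$, then Lemma~\ref{lem:ell}(ii) applies again. Otherwise,
Lemma~\ref{lem:ell}(i) gives
\begin{equation}\label{eq:thin}
\inp{u}{x}\le548d\epsilon\qquad\text{for all $x$ in the old polytope }P.
\end{equation}
We show that the condition in line~\ref{l:thin} then holds.

If $u$ comes from line~\ref{l:gen}, then $\Pi_Wg=\mu u$ with $0<\mu\le\Gamma$. Hence
$\inp{g}{x}\le548d\Gamma\epsilon<\gamma$ on $P\cap W$.

If $u$ comes from line~\ref{l:obj}, let $v$ be the projection of $u\in W$ onto the cone
$D$. By the polar decomposition in $W$ and Carath\'eodory's theorem,
\[
v-u=\sum_{g\in G}\alpha_g\Pi_Wg,\qquad\inp{u}{v}=|v|^2,
\]
where $\alpha\ge0$ has at most $d$ non-zero entries. If $v\ne0$, then
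$v/|v|\in D^\theta\cap B$. So \eqref{eq:thick} and \eqref{eq:thin} give
$|v|\le548d\epsilon\le1/2$. As $|u|\ge1$, some $g$ has $\alpha_g|\Pi_Wg|\ge1/(2d)$. In
particular, $\Pi_Wg\ne0$ and $\alpha_g\ge1/(2d\Gamma)$. For $x\in D$ in the new
polytope,
\[
\alpha_g\inp{g}{x}\le\inp{v-u}{x}\le548d\epsilon\cdot2\sqrt d+2\epsilon .
\]
Therefore $\inp{g}{x}\le2200d^{5/2}\Gamma\epsilon<\gamma$.

\emph{Exactness.} Every valid $a$ satisfies $\inp{a}{q(\theta^*)}\ge0$. So the algorithm
does not stop in line~\ref{l:fail}, and $\theta\le\theta^*$ throughout. Suppose that
$\theta<\theta^*$ at the end, and hence at all times. We claim that $a^*$ stays in $W$.
As long as $a^*\in W$, we have $a^*\in D^\theta\cap B\subseteq P\cap D$ by (a), (b), and
\eqref{eq:thick}. A generator $g$ found in line~\ref{l:thin} then has
$\inp{a^*}{g}<\gamma$, so $\inp{a^*}{g}=0$ by (a). This proves the claim. At
termination, $\Pi_Wq(\theta)=0$. Thus $\inp{a^*}{q(\theta)}=0$, which contradicts (b).
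\qed
\end{proof}

\subsection{Chains of prices and their repair}

Our algorithm maintains a guess for the upper levels of $\lambda$, together with the
inequalities that suggest this guess. Consider a sequence of \emph{steps}
$(a_1,\theta_1),\dots,(a_s,\theta_s)$. Here each $a_j\in\Z^d$ is valid on $\cK$, so its
first $m$ entries are non-negative prices. The \emph{levels} satisfy
$U=:\theta_0\ge\theta_1\ge\dots\ge\theta_s>-1$. Define
\[
I_j:=\{r\in\cR:(a_i)_r>0\text{ for some }i\le j\},\qquad
F_j:=\cK\cap a_1^\perp\cap\dots\cap a_j^\perp .
\]
Then $(e_r,0)\in F_j$ if and only if $r\notin I_j$. Let $\ell_r:=\theta_j$ for
$r\in I_j\setminus I_{j-1}$, and $\ell_r:=-1$ for $r\notin I_s$. The \emph{path} of the
sequence is
\[
q(\theta):=(\ell\vee\theta,\,1)\qquad\text{for }\theta\in[-1,U].
\]

\begin{definition}
The sequence is a \emph{chain} if $I_j\ne I_{j-1}$ and $\inp{a_j}{q(\theta_j)}=0$ for
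all $j$. A chain is \emph{correct} if $\ell\vee\theta_s\ge\lambda$.
\end{definition}

A chain has at most $m$ steps. Its path agrees with the path of its first $j$ steps for
$\theta\ge\theta_{j+1}$. In particular, prefixes of (correct) chains are (correct)
chains. The empty chain is correct. For $\theta\le\theta_j$, the coordinates of
$q(\theta)$ in $I_j$ are constant, and so $\inp{a_j}{q(\theta)}=0$.

For a given chain, we denote by $e$ the length of its longest correct prefix. The
algorithm does not know $e$.

\begin{lemma}\label{lem:chain}
We have $\ell_r=\lambda_r$ for all $r\in I_e$. If $I_e\ne\cR$, put
$\theta^*:=\max_{r\notin I_e}\lambda_r\in[0,\theta_e]$. Then all steps after the $e$-th
have a level below $\theta^*$. Moreover, the prefix of length $e$ can be extended by one
step to a correct chain, and every such step has level $\theta^*$.
\end{lemma}
\begin{proof}
For $j\le e$, we have $0\le\inp{a_j}{(\lambda,1)}\le\inp{a_j}{q(\theta_e)}=0$. This
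forces $\lambda_r=\ell_r$ whenever $(a_j)_r>0$. An extension of the prefix by one step
is correct if and only if its level is at least $\theta^*$. By the first statement,
applied to the extension, the level then equals $\theta^*$.

It remains to show that such a step exists. Let $q'$ be the path of the prefix. Then
$q'(\theta^*)\ge(\lambda,1)$, so $q'(\theta^*)\in\cK$. For $\theta<\theta^*$, the first
$m$ entries of $q'(\theta)$ form a vector that is $\prec\lambda$, so
$q'(\theta)\notin\cK$. Hence some facet inequality $a$ of $\cK$ is violated by
$q'(\theta)$ for values $\theta<\theta^*$ arbitrarily close to $\theta^*$. It is tight at
$q'(\theta^*)$ and has a positive price outside $I_e$. So $(a,\theta^*)$ is a suitable
step. \qed
\end{proof}

Define the \emph{reach} $\rho$ of a chain as follows. If $I_e=\cR$, then $\rho:=\infty$.
Otherwise, $\rho$ is the minimum of $\Phi(F_e\cap a^\perp)$ over all steps
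$(a,\theta^*)$ that extend the prefix of length $e$ to a correct chain. Such a step
removes a unit generator from $F_e$. So Lemma~\ref{lem:depth} gives
\begin{equation}\label{eq:reach}
\rho\ge\Phi(F_e)+L .
\end{equation}

The operation $\textsc{Repair}(i,b)$, for $0\le i\le s$ and an integer $b\ge L$, is
defined as follows. It runs $\textsc{Search}(F_i,q,2^{-b})$, where the path is
restricted to $[-1,\theta_i]$. The increments of this path are supported outside $I_i$,
as required.

To test a vector $a$, we scale it to be integral and form
\[
\hat a:=a+\Gamma\|a\|_1\,(a_1+\dots+a_i).
\]
This vector agrees with $a$ on $F_i$ and on the restricted path, and it is non-negative
on all generators outside $F_i$. So $a$ is valid on $F_i$ if and only if $\hat a$ is
valid on $\cK$, and any violated generator lies in $F_i$. If one of the first $m$
entries of $\hat a$ is negative, a unit generator is violated. Otherwise, one pass with
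these entries as prices completes the test.

If the search returns \textit{none}, the chain stays as it is. If it returns $a$, we
delete all steps of level less than $\theta(a)$ and append the step
$(\hat a,\theta(a))$. This does not change the path on $[\theta(a),U]$. Since
$\inp{\hat a}{q(\cdot)}$ is not constant on $[-1,\theta(a)]$, some resource $r$ has
$\hat a_r>0$ and $\ell_r<\theta(a)$. Hence the result is again a chain. Its first $i$
steps are unchanged.

\begin{lemma}\label{lem:repair}
$\textsc{Repair}(i,b)$ uses $\cO(db)$ passes. It never deletes a step of the longest
correct prefix, and it never decreases the reach. If $i\le e$ and
$\rho\le\Phi(F_i)+b$, then afterwards the whole chain is correct, and its last face has
depth at least $\rho$.
\end{lemma}
\begin{proof}
The number of passes follows from Lemma~\ref{lem:search}. Suppose the search returns
$a$. Since $\hat a$ is valid on $\cK$, we have $q(\theta)\notin\cK$ for
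$\theta<\theta(a)$. But $q(\theta_e)\in\cK$. So $\theta(a)\le\theta_e$, and the first
$e$ steps are kept. If the longest correct prefix stays the same, so does the reach. If
it gains a step, the new face has depth at least $\rho$ by definition, and the reach
increases by \eqref{eq:reach}.

Now let $i\le e$ and $\rho\le\Phi(F_i)+b$. Let $F''=F_e\cap a^\perp$ attain $\rho$, and
let $a^*$ be the vector from Lemma~\ref{lem:depth} for $F''\subseteq F_i$. It satisfies
condition (a) of Lemma~\ref{lem:search} with $\gamma=2^{-b}$.

By Lemma~\ref{lem:chain}, all steps after the $e$-th have a level below $\theta^*$. So
$q(\theta^*)$ also lies on the path of the correct prefix. It belongs to $\cK$ and is
orthogonal to $a_1,\dots,a_e$, and $a$. Thus $q(\theta^*)\in F''$ and
$\inp{a^*}{q(\theta^*)}=0$. For $t<\theta^*$, the difference $q(\theta^*)-q(t)$ is a
combination of all unit generators $(e_r,0)$ with $r\notin I_e$, with strictly positive
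coefficients. All of these lie in $F_i$, and at least one lies outside $F''$. Therefore
$\inp{a^*}{q(t)}<0$, which is condition (b).

Consequently, the search returns a vector of level $\theta^*$. All steps after the
$e$-th are deleted, and a correct step is appended. \qed
\end{proof}

\subsection{Doubling the precision}

\begin{algorithm}[t]
\caption{$\textsc{Advance}(i,h)$, acting on the current chain}\label{alg:advance}
\begin{algorithmic}[1]
\If{$h\ge1$}
\State $\textsc{Advance}(i,h-1)$ \label{l:first}
\State $\textsc{Repair}(i,2^hL)$ \label{l:rep}
\State $\textsc{Advance}(s,h-1)$, where $s$ is the present length of the chain
\label{l:second}
\EndIf
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:advance} performs many repairs at low precision and few at high
precision. It never changes the first $i$ steps of the chain.

\begin{lemma}\label{lem:advance}
If the first $i$ steps form a correct chain, then $\rho\ge\Phi(F_i)+2^hL$ holds after
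$\textsc{Advance}(i,h)$. In any case, the call uses $\cO(h2^hdL)$ passes.
\end{lemma}
\begin{proof}
For $h=0$, the first claim follows from \eqref{eq:reach}. Let $h\ge1$. By induction,
$\rho\ge\Phi(F_i)+2^{h-1}L$ after line~\ref{l:first}. If even $\rho>\Phi(F_i)+2^hL$, we
are done, because the reach never decreases. Otherwise, Lemma~\ref{lem:repair} shows that
the whole chain is correct after line~\ref{l:rep}, with
$\Phi(F_s)\ge\Phi(F_i)+2^{h-1}L$. By induction, line~\ref{l:second} then achieves
$\rho\ge\Phi(F_s)+2^{h-1}L\ge\Phi(F_i)+2^hL$.

The number of passes satisfies $T(0)=0$ and $T(h)\le2T(h-1)+\cO(2^hdL)$. This gives the
second claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Start with the empty chain and run $\textsc{Advance}(0,h)$ for
$h:=\lceil\log_2(2d+1)\rceil$. This takes $\cO(d^2L\log d)$ passes. Afterwards,
$\rho>2dL$. No face has such a depth, so $\rho=\infty$. Thus $I_e=\cR$, and
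$\ell=\lambda$ by Lemma~\ref{lem:chain}.

\emph{The decomposition.} Let $V$ be the set of points returned by the passes. All these
answers are also valid for the integral instance with the single block $\conv V$. Our
algorithm is deterministic, so it has the same run on that instance. As it is correct,
$\lambda$ is the decreasingly minimal point of $\conv V$. We write $\lambda$ as a convex
combination of $V$ by linear programming. Each point of $V$ is a known sum of block
answers, so this yields the points $x^{(C)}$.

\emph{The running time.} Every iteration of the search computes a good ellipsoid and
solves one convex quadratic program and at most $|G|$ linear programs. So it suffices to
bound the sizes of the numbers. The point $z$ lies on a grid with $\cO(dL)$ bits per
entry, and $D$ is described by generators alone. Hence every tested vector $a$, scaled
to be integral, has at most $\beta$ bits for a fixed polynomial $\beta\ge L$ in $d$ and
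$L$. Suppose the levels of the retained steps have a common denominator $\Delta$. Then
the new level has a denominator that divides $\Delta\sum_{r:\ell_r<\theta(a)}a_r$.
Moreover, the entries of $\hat a$ have only $\cO(\beta)$ more bits than those of
$a_1+\dots+a_i$. By induction on $j$, the numbers in the $j$-th step of any chain that
occurs have $\cO(j\beta)$ bits. All cuts are formed from these numbers and from
generators by a bounded number of projections and scalings. \qed
\end{proof}

\section{Decreasing minimality on the $k$ largest entries}\label{sec:topk}

\subsection{General convex blocks}

\begin{proof}[of Theorem~\ref{thm:impossible}]
For $t\in[0,1]$, let $v(t):=\bigl(2+((t-\frac12)^+)^2,\ 2-t,\ t\bigr)$. Let $X_0$ be the
convex hull of all $v(t)$. For $\eta\in(0,\frac12]$, let $X_\eta$ be the convex hull of
the points $v(t)$ with $t=0$ or $t\ge\frac12+\eta$. All points of these sets are sorted
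in decreasing order and satisfy $x_2+x_3=2$.

In both sets, $\lambda^*=2$. The decreasingly minimal point is $(2,\frac32,\frac12)$ in
$X_0$ and $(2,2,0)$ in $X_\eta$. So \eqref{eq:topk} requires $x_3\ge\frac12-2\delta$ for
$X_0$ and $x_3\le2\delta$ for $X_\eta$. For $\delta<1/8$, no output satisfies both.

Let the solver of $X_0$ return $v(t)$ for the smallest optimal $t$. Then $t=0$ if
$y_3\ge y_2$, and $t>\frac12$ otherwise. Let the solver of $X_\eta$ give the same answer
whenever that answer lies in $X_\eta$. The algorithm almost surely makes finitely many
calls on $X_0$. So there is an $\eta>0$ such that, with probability at least $0.9$, all
answers lie in $X_\eta$. In this event, the runs on $X_0$ and $X_\eta$ coincide. The two
success probabilities therefore add up to at most $1.1$. \qed
\end{proof}

The rest of this section proves Theorem~\ref{thm:topk}. We treat a small set $S$ of
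resources exactly and all other resources by multiplicative prices.

First, we compute $x\in\cX$ with $\|x\|_\infty\le2\lambda^*$, using
$\cO((n+m)\log m)$ calls \cite[Theorem~1]{Bla21}. We may assume $\lambda^*>0$. Then
$\lambda^*\ge1/m$ by integrality. Let $\Lambda$ be the least power of two with
$\Lambda\ge\|x\|_\infty$, and measure all loads in units of $\Lambda$. From now on,
$1/4\le\lambda^*\le\|x\|_\infty\le1$, and block answers have entries at most $mU$. Fix
$\epsilon\in[\delta/64,\delta/32]$ such that $1/\epsilon$ is an integer. For a given set
$S\subseteq\cR$, the \emph{overflow} of $x$ above $\tau$ is the convex function
\[
\Psi_\tau(x):=\sum_{r\notin S}(x_r-\tau)^+ .
\]

\subsection{Capped prices}

The following variant of the algorithm of \cite{MRV11} minimizes a linear cost plus an
overflow penalty. It makes no error on the linear cost, however large that cost is.

\begin{lemma}\label{lem:capped}
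Let $S\subseteq\cR$, $\tau\in[0,1]$, $c\in\R^m_{\ge0}$, and $\mu\ge0$. With
$\cO((n+m)\epsilon^{-2}\log m)$ calls, one can compute $x\in\cX$ such that
\[
\inp{c}{x}+\tfrac{\mu}{2}\Psi_{\tau+\epsilon}(x)\le
\inp{c}{\lambda}+\mu\,(\Psi_\tau(\lambda)+\epsilon).
\]
The entries of $x$ have a common denominator $(mU/\epsilon)^{\cO(1)}$ that does not
depend on $S$, $\tau$, $c$, or $\mu$.
\end{lemma}
\begin{proof}
Put $\eta:=\epsilon/8$ and $T:=\lceil\eta^{-2}\ln(3m)\rceil$. Start with $x=0$, with
$y_r=1/m$ for $r\notin S$, and with $y_r=0$ for $r\in S$. We run $T$ phases. In each
phase, we go through the customers. For customer $C$, we set $\alpha=0$ and repeat the
following until $\alpha=1$.
\begin{enumerate}
\item Let $b:=f_C(c+\mu y)$. Let $\xi_0\le1$ be the largest power of two such that
$\xi_0b_r\le1$ for all $r\notin S$ with $y_r<1$. Put $\xi:=\min\{1-\alpha,\xi_0\}$.
\item Add $\xi$ to $\alpha$ and $\xi b/T$ to $x$. Replace each $y_r$ by
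$y_r':=\min\{1,y_r(1+\eta\xi b_r)\}$.
\end{enumerate}
At the end of each phase, we multiply $y$ by $1-\eta\tau$. The result $x$ lies in $\cX$.
Every $\xi$ is a multiple of $2^{-\lceil\log_2(mU)\rceil}$, which gives the claim on the
denominator.

\emph{The number of calls.} There are $nT$ calls with $\xi=1-\alpha$. In every other
call, some $r\notin S$ with $y_r<1$ has $\xi b_r>1/2$. Then $y_r$ reaches $1$, which
happens at most once per phase, or it grows by a factor of at least $1+\eta/2$. Over all
calls,
\begin{equation}\label{eq:growth}
\sum\ln\frac{y_r'}{y_r}\le\ln m+T\ln\frac1{1-\eta\tau}=\cO(\eta T).
\end{equation}
So each resource accounts for $\cO(T)$ calls.

\emph{The loads.} For a call and $r\notin S$, define the \emph{excess} $o_r\ge0$ by
\begin{equation}\label{eq:excess}
y_r\xi b_r=(y_r'-y_r)/\eta+o_r .
\end{equation}
We have $y_r'\le(1+\eta)y_r$, and $o_r>0$ implies $y_r'=1$. Together with
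$\ln(y_r'/y_r)\ge(y_r'-y_r)/y_r'$, this gives
$\xi b_r\le(1+\eta)\bigl(\eta^{-1}\ln(y_r'/y_r)+o_r\bigr)$. Let $O_r$ be the total excess
of $r$, divided by $T$. By \eqref{eq:growth},
\[
x_r\le(1+\eta)\Bigl(\eta+\frac{\tau}{1-\eta}+O_r\Bigr)\le\tau+\epsilon+2O_r .
\]
Thus $\frac12\Psi_{\tau+\epsilon}(x)\le\sum_rO_r$.

\emph{The cost.} Write $\lambda=\sum_C\lambda^{(C)}$ with $\lambda^{(C)}\in X_C$. Each
call satisfies $\inp{c+\mu y}{b}\le\inp{c+\mu y}{\lambda^{(C)}}$. Let $Y_t$ be the sum of
the prices $y_r$ at the start of phase $t$, and $Y_t'$ their sum after its last call.
Prices only increase between these two moments and never exceed $1$. So, summing over
the calls of phase $t$ and using \eqref{eq:excess},
\[
\sum\xi\inp{c}{b}+\mu\,\frac{Y_t'-Y_t}{\eta}+\mu\sum\sum_ro_r\le
\inp{c}{\lambda}+\mu\bigl(\tau Y_t'+\Psi_\tau(\lambda)\bigr).
\]
Since $(Y_t'-Y_t)/\eta-\tau Y_t'=(Y_{t+1}-Y_t)/\eta$, the price terms telescope. We
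average over $t$ and use $Y_1\le1$ to obtain
$\inp{c}{x}+\mu\sum_rO_r\le\inp{c}{\lambda}+\mu(\Psi_\tau(\lambda)+1/(\eta T))$. Finally,
$1/(\eta T)\le\epsilon$. \qed
\end{proof}

\subsection{Exact loads on a small set of resources}

Let $Z\subseteq\{0,\dots,U'\}^h$. Call a point \emph{basic} if it is a vertex of
$\conv Z\cap\{x:x_{\pi(1)}\ge\dots\ge x_{\pi(h)}\}$ for some permutation $\pi$. The
decreasingly minimal point of $\conv Z$ is basic. Also, every function
$\sum_jw_j\srt{x}{j}$ attains its minimum over $\conv Z$ at a basic point. The convex
coefficients of a basic point can be chosen as a basic solution of a system with $h$
rows and integral entries of absolute value at most $U'$. By Cramer's rule, the entries
of a basic point have a common denominator of at most $h!\,U'^h$.

\begin{lemma}\label{lem:weak}
Let $z\in[0,U']^h$ be an unknown vector whose entries have a common denominator of at
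most $Q$, where $Q\ge h!\,(2U')^h$ is known. Suppose an oracle, given
$c\in\R^h_{\ge0}$, returns $v\in\{0,\dots,U'\}^h$ with $\inp{c}{v}\le\inp{c}{z}$. Then
$\cO(h^2\log Q)$ calls suffice to find a convex combination $x$ of the answers with
$x\preceq z$.
\end{lemma}
\begin{proof}
Let $w_j:=(4U'Q^2)^{-j}$ and $N(x):=\sum_jw_j\srt{x}{j}$. For $x\ge0$, we have
$N(x)=\max_{y\in Y}\inp{y}{x}$, where
\[
Y:=\Bigl\{y\in\R^h_{\ge0}:\sum_{r\in T}y_r\le w_1+\dots+w_{|T|}\text{ for all }T\Bigr\}.
\]
Note that $[0,w_h]^h\subseteq Y\subseteq[0,1]^h$. Put $\sigma:=w_h/(4Q^2)$ and
$\kappa:=\sigma/U'$.

We run Vaidya's cutting-plane method \cite{Vai96} on $[0,1]^h$. If the proposed point
$y_t$ is not in $Y$, we separate it from $Y$ by sorting. Otherwise, we call the oracle
with $y_t$, receive $v_t$, and keep the halfspace $\inp{y-y_t}{v_t}\ge0$. (If $v_t=0$,
we are done.) After $\cO(h\log(h/(\kappa w_h)))=\cO(h^2\log Q)$ iterations, no cube of
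side length $\kappa w_h$ survives all cuts.

Suppose some $y\in Y$ satisfies $\inp{y}{v_t}>N(z)+\sigma$ for all answers $v_t$. Then
every $y'\in(1-\kappa)y+\kappa Y$ satisfies
$\inp{y'}{v_t}>N(z)\ge\inp{y_t}{z}\ge\inp{y_t}{v_t}$. So this set survives all cuts,
although it contains such a cube. Hence there is no such $y$. By the minimax theorem, the
convex hull of the answers contains a point $x'$ with $N(x')\le N(z)+\sigma$, and we may
take $x'$ to be basic.

If $z\prec x'$ and the sorted vectors first differ at position $j$, then
\[
N(x')-N(z)\ge w_jQ^{-2}-U'\sum_{i>j}w_i\ge w_jQ^{-2}/2>\sigma,
\]
a contradiction. So $x'\preceq z$. We return the decreasingly minimal point of the
convex hull of the answers, which is computed by linear programming. \qed
\end{proof}

\begin{lemma}\label{lem:solve}
Let $S\subseteq\cR$, and let $\tau\in[0,1]$ and $K\in[0,8k\epsilon]$ be multiples of
$\epsilon$. There is a procedure $\textsc{Solve}(S,\tau,K)$ that applies
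Lemma~\ref{lem:capped} at most $\cO((|S|+k)^3\log(mU/\epsilon))$ times and returns a
point $x\in\cX$. If $|H_\tau|\le k$ and $\Psi_\tau(\lambda)\le K$, then
\[
x_S\vee\tau\preceq\lambda_S\vee\tau\qquad\text{and}\qquad
\Psi_{\tau+\epsilon}(x)\le2K+4\epsilon .
\]
\end{lemma}
\begin{proof}
We represent the resources outside $S$ by one additional coordinate
\[
x_0:=\tau+\bigl(\tfrac12\Psi_{\tau+\epsilon}(x)-K-\epsilon\bigr)/\epsilon .
\]
Put $z:=(\lambda_S\vee\tau,\tau)$. Given prices $c$ on $S$ and a price $c_0$ for the new
coordinate, apply Lemma~\ref{lem:capped} with $\mu=c_0/\epsilon$. Its answer satisfies
$\inp{c}{x_S}+c_0x_0\le\inp{c}{\lambda_S}+c_0\tau\le\inp{(c,c_0)}{z}$.

A common shift and scaling of all coordinates turns all possible answers $(x_S,x_0)$
into vectors in $\{0,\dots,U'\}^{|S|+1}$, where $U'=(mU/\epsilon)^{\cO(1)}$. By
Lemma~\ref{lem:trunc}, $\lambda_{H_\tau}$ is a basic point of a projection of dimension
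at most $k$. So, in the original units, its entries have a common denominator of at most
$k!\,U^k$. Therefore Lemma~\ref{lem:weak} applies with
$\log Q=\cO((|S|+k)\log(mU/\epsilon))$.

We obtain a convex combination $(x_S,\bar x_0)\preceq z$ of the answers. Let $x\in\cX$ be
the corresponding combination of the full load vectors. Since $z\le\mathbf 1$, we have
$\bar x_0\le1$. Convexity of the overflow gives
$\frac12\Psi_{\tau+\epsilon}(x)\le K+2\epsilon$. Finally,
$(x_S\vee\tau,\tau)\le(x_S,\bar x_0)\vee\tau\preceq z$, and we can cancel the entry
$\tau$. \qed
\end{proof}

\subsection{Finding the hotspots}

\begin{proof}[of Theorem~\ref{thm:topk}]
Call $x\in\cX$ \emph{$\tau$-exact} if $x\vee\tau=\lambda\vee\tau$. Such a point is also
$\tau'$-exact for all $\tau'\ge\tau$. By Lemma~\ref{lem:trunc}, every $x'\in\cX$ with
$x'\preceq x$ is $\tau$-exact as well.

Throughout, $x$ denotes the $\preceq$-smallest point found so far. We also maintain a
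threshold $\tau$, which is a multiple of $\epsilon$. Initially $\tau=1$, and $x$ is
$1$-exact. We say that the run is \emph{on track} while
$\tau\ge\srt{\lambda}{k}+8\epsilon$. The two operations below lower $\tau$. We will show
that, when started on track, they keep $x$ $\tau$-exact. At the first moment at which
the run is no longer on track, $x$ is therefore
$(\srt{\lambda}{k}+8\epsilon)$-exact, and it remains so. This proves the guarantee,
because $8\epsilon\le\delta\lambda^*$.

Both operations start with $S:=\{r:x_r>\tau\}$. If $|S|\ge k$ or $\tau<8\epsilon$, we
stop the algorithm. On track, this does not happen, and $S=H_\tau$.

\emph{Descent.} Repeat the following $k$ times. Compute
$x':=\textsc{Solve}(S,\tau-8\epsilon,8k\epsilon)$, and add to $S$ the $20k$ resources
outside $S$ with the largest loads $x'_r$ (or all of them, if there are fewer). Then
compute $x'':=\textsc{Solve}(S,\tau-6\epsilon,0)$ and decrease $\tau$ by $\epsilon$.

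To analyze this, put $t:=\tau-6\epsilon$, where $\tau$ is the old threshold. On track,
$|H_{\tau-8\epsilon}|<k$ and $\lambda_r\le\tau$ outside $S$. So the hypotheses of
Lemma~\ref{lem:solve} hold for each $x'$, and $\Psi_{t-\epsilon}(x')\le20k\epsilon$.
Hence all $r\notin S$ with $x'_r>t$ are added to $S$. If $H_t\not\subseteq S$, then one
of them belongs to $H_t$. Indeed, otherwise $x'_r\le t<\lambda_r$ for all
$r\in H_t\setminus S$. Together with $x'_S\vee t\preceq\lambda_S\vee t$, this would give
$x'_T\vee t\prec\lambda_T\vee t$ for $T:=S\cup H_t$, contrary to Lemma~\ref{lem:trunc}.

So $H_t\subseteq S$ after $k$ repetitions, and then $\Psi_t(\lambda)=0$. By
Lemmas~\ref{lem:solve} and~\ref{lem:trunc}, $x''_S\vee t=\lambda_S\vee t$, and
$x''_r\le t+5\epsilon$ outside $S$. Thus $x''$ is $(\tau-\epsilon)$-exact.

\emph{Jump.} Let $t\in[0,\tau-5\epsilon]$ be a multiple of $\epsilon$. We say that $t$ is
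\emph{accepted} if $\textsc{Solve}(S,t,0)$ returns a point that agrees with $x$ on $S$
and is at most $t+5\epsilon$ elsewhere. If $\tau-5\epsilon$ is not accepted, we do
nothing. Otherwise, binary search finds an accepted $t$ such that $t=0$ or $t-\epsilon$
is not accepted. We then set $\tau:=t+5\epsilon$.

On track, an accepted $t$ yields a $(t+5\epsilon)$-exact point by Lemma~\ref{lem:trunc}.
Let $\theta:=\max_{r\notin S}\lambda_r$. By Lemmas~\ref{lem:solve} and~\ref{lem:trunc},
every $t\ge\theta$ in the range is accepted. So $\tau<\theta+6\epsilon$ after the jump.

\emph{The algorithm.} We perform $k$ rounds, each consisting of one jump and six
descents. A round that stays on track ends with $\tau<\theta$, so it enlarges $H_\tau$.
Since $|H_\tau|<k$ on track, the run cannot stay on track for all $k$ rounds.

In total, \textsc{Solve} is called $\cO(k^2)$ times with $|S|\le21k^2$ and
$\cO(k\log(1/\epsilon))$ times with $|S|<k$. Lemmas~\ref{lem:capped}
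and~\ref{lem:solve} give the stated number of oracle calls. \qed
\end{proof}

\section{A nearly tight lower bound on the number of oracle calls}\label{sec:lower}

We hide $\Theta(k^2\log U)$ random bits in a single block. For each query, the oracle
will have only $(k\log U)^{\cO(1)}$ possible answers, until the query essentially
determines these bits. Only then does it reveal the two smallest relevant entries of
$\lambda$.

\subsubsection{The instance.}
Put
\[
p:=\lfloor k/4\rfloor-1,\quad t:=\lfloor\tfrac16\log_2U\rfloor,\quad b:=2^t,\quad
N:=pt,\quad M:=16Npb .
\]
Choose $c\in\{0,2^{-N},\dots,1-2^{-N}\}^p$ uniformly at random. For $0\le s<N$, let
$[c^-_{s,j},c^+_{s,j})$ be the dyadic interval of length $2^{-s}$ that contains $c_j$.
Put $c^-_{N,j}:=c^+_{N,j}:=c_j$ and $\alpha_s:=2N-s$.

We define integral linear forms in the variables $u_1,\dots,u_p,w_0,\dots,w_p$. A
multiple $\beta$ of $2^{-N}=b^{-p}$ in $[0,2N]$ has an expansion
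$\beta=\sum_{i=0}^p\beta_ib^{-i}$ with integers $\beta_i\ge0$ and $\beta_i<b$ for
$i\ge1$. We write $[\beta]:=\sum_i\beta_iw_i$. The forms of \emph{stage} $s$, for
$s=0,\dots,N$, are
\[
\alpha_su_j-[\alpha_sc^+_{s,j}]\qquad\text{and}\qquad
[\alpha_sc^-_{s,j}]-\alpha_su_j\qquad(j=1,\dots,p).
\]
The \emph{guards} are the forms $\pm M(bw_{i+1}-w_i)$ for $0\le i<p$. Forms of stage $N$
are called \emph{final}. For a form $g$, let $\tilde g\in\Z^{2p+1}$ be the coefficient
vector of $g$ if $g$ is final, and that of $g-w_p$ otherwise. All coefficients have
absolute value at most $V:=Mb+1$. For large $k$, we have
$4V\le68p^2b^3\le5k^2\sqrt U\le U$.

Choose a \emph{flag} $\varphi^*\in\{(2V,0),(V,V)\}$ uniformly and independently of $c$.
The block $\cX$ is the convex hull of the points
\[
(3V\mathbf 1+\tilde g,\ \ 3V\mathbf 1-\tilde g,\ \ \varphi,\ \ 0,\dots,0)\in\Z^m .
\]
Here $\varphi$ ranges over both flags if $g$ is not final, and $\varphi=\varphi^*$ if
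$g$ is final.

The two final forms for the same $j$ add up to zero. Hence $\lambda^*=3V$, and this
value is attained exactly by the convex combinations in which the vectors $\tilde g$
cancel. At the point $u=c$, $w_i=b^{-i}$, the vectors $\tilde g$ evaluate to zero for
final forms and to a negative number for all other forms. So such a combination uses
only final forms. Therefore $\lambda=(3V,\dots,3V,\varphi^*,0,\dots,0)$, and $\lambda$
is the only minimizer of $\|x\|_\infty$.

Every $x\in\cX$ has its first $4p+2$ entries in $[2V,4V]$, followed by
$((2-\theta)V,\theta V)$ for some $\theta\in[0,1]$. These two entries have the ranks
$4p+3$ and $4p+4\le k$. For $\delta=1/7$, condition \eqref{eq:topk} requires
$\theta\le3/7$ if $\varphi^*=(2V,0)$, and $\theta\ge4/7$ otherwise. So no output is
correct for both flags.

\subsubsection{The oracle.}
Given prices, let $(u,w)$ be the difference between the second and the first group of
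$2p+1$ prices. The \emph{score} of a form $g$ is $g(u,w)$ if $g$ is not final, and
$g(u,w)+w_p$ if it is final. Up to a constant, the cost of a point is the cost of its
flag minus the score of its form.

The \emph{reference answer} consists of a non-final form of maximum score and the
cheaper flag. Ties are broken by a fixed rule that prefers guards, and then lower
stages. The oracle returns the reference answer unless a point with a final form is
strictly cheaper. In that case, this final form has a strictly larger score than all
non-final forms.

\begin{lemma}\label{lem:close}
Suppose a form of stage $s\ge1$ has a strictly larger score than all guards and all
forms of stage $s-1$. Then $w_0>0$ and $|u_j/w_0-c_j|\le34N2^{-s}$ for all $j$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the score of this form, and let $\pi:=\max_i|bw_{i+1}-w_i|$. The guards
show that $\sigma>M\pi\ge0$. By induction on $i$, we have $|w_i-b^{-i}w_0|\le\pi$. Hence
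$|[\beta]-\beta w_0|\le pb\pi$ and $w_p\le2^{-N}w_0^++\pi$. Put
\[
E:=(pb+1)\pi\le\frac{\sigma}{8N},\qquad
\psi_{s,j}:=\max\{u_j-c^+_{s,j}w_0,\ c^-_{s,j}w_0-u_j\}.
\]
The forms of stage $s-1$ give
\begin{equation}\label{eq:prev}
\alpha_{s-1}\psi_{s-1,j}\le\sigma+E\qquad\text{for all }j.
\end{equation}
The intervals are nested, so $\psi_{s,j}\le\psi_{s-1,j}+2^{1-s}w_0^+$. For the index $j$
of the given form, we obtain
\[
\sigma\le\alpha_s\psi_{s,j}+E+2^{-N}w_0^+\le
\Bigl(1-\frac1{2N}\Bigr)(\sigma+E)+E+2N2^{1-s}w_0^+ .
\]
Since $2E\le\sigma/(4N)$, this yields $0<\sigma\le16N^22^{-s}w_0^+$. In particular,
$w_0>0$. Now \eqref{eq:prev} gives $\psi_{s-1,j}\le2\sigma/N\le32N2^{-s}w_0$ for all $j$.
Adding the length $2^{1-s}$ of the interval of stage $s-1$ proves the claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Fix a query. If the reference answer has stage $s\ge1$ and index $j$, then
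Lemma~\ref{lem:close} leaves at most $68N+3$ possible values for $c^-_{s,j}$. As $c$
varies, the query therefore has at most
\[
2p+2p+2pN(68N+3)\le A:=150pN^2
\]
different reference answers. By the same lemma with $s=N$, there are at most $(69N)^p$
values of $c$ for which a final form has a larger score than all non-final forms. Call
these values \emph{exposed} by the query.

By Yao's principle, it suffices to consider a deterministic algorithm. Suppose it makes
at most $Q:=\lfloor pN/(2\log_2A)\rfloor$ calls, and run it on the reference answers.
This run depends on $c$ but not on $\varphi^*$. Its decision tree contains at most $A^Q$
queries. So the probability that the run makes a query which exposes $c$ is at most
\[
A^Q(69N)^p\,2^{-pN}\le\bigl(69N\,2^{-N/2}\bigr)^p\le\tfrac1{10}
\]
for large $k$. If $c$ is not exposed, the true run equals the reference run for both
flags, and its output is wrong for one of them. The success probability is thus at most
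$\frac1{10}+\frac12\cdot\frac9{10}<\frac23$. Finally,
$Q=\Theta(k^2\log U/\log(k\log U))$.

An exact minimizer of $\|x\|_\infty$ equals $\lambda$ on these instances, so the bound
applies to that problem as well. \qed
\end{proof}

\section{Conclusion}

With exact block solvers, the third-highest entry is out of reach for general convex
blocks. For integral blocks, any fixed number of entries can be approximated with a
near-linear number of oracle calls. All entries can be computed exactly, and for one
customer this costs, up to logarithmic factors, the same as the min-max problem alone.

Three questions remain. Theorem~\ref{thm:main} calls every customer in every pass, and we
do not know the optimal dependence on $n$. The exponent of $k$ in
Theorem~\ref{thm:topk} is not optimized and is far from the quadratic lower bound.
Finally, our lower bound needs $U\ge k^5$, so it does not cover a single $0/1$ polytope,
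for which Theorem~\ref{thm:main} uses $\cO(m^2\log^2m)$ calls.

\begin{thebibliography}{99}
\bibitem{BHK09} Barak, B., Hardt, M., Kale, S.: The uniform hardcore lemma via
approximate Bregman projections. In: SODA (2009)

\bibitem{Bla21} Blankenburg, D.: Faster primal-dual convergence for min-max resource
sharing and stronger bounds via local weak duality. arXiv:2111.06820 (2021)

\bibitem{BEKV25} Blankenburg, D., Ellerbrock, A., Kesselheim, T., Vygen, J.: An efficient
algorithm for minimizing ordered norms in fractional load balancing. Preprint (2025)

\bibitem{Cla95} Clarkson, K.L.: Las Vegas algorithms for linear and integer programming
when the dimension is small. J. ACM 42 (1995)

\bibitem{DVZ22} Dadush, D., V\'egh, L.A., Zambelli, G.: On finding exact solutions of
linear programs in the oracle model. In: SODA (2022)

\bibitem{DK26} Diakonikolas, J., Kornowski, G.: Nearly-tight oracle complexity of packing
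and covering linear programs. arXiv:2611.30805 (2026)

\bibitem{FGG21} Flanigan, B., G\"olz, P., Gupta, A., Hennig, B., Procaccia, A.D.: Fair
algorithms for selecting citizens' assemblies. Nature 596 (2021)

\bibitem{FM22} Frank, A., Murota, K.: Decreasing minimization on M-convex sets:
background and structures. Math. Program. 195 (2022)

\bibitem{FT87} Frank, A., Tardos, \'E.: An application of simultaneous Diophantine
approximation in combinatorial optimization. Combinatorica 7 (1987)

\bibitem{Fuj80} Fujishige, S.: Lexicographically optimal base of a polymatroid with
respect to a weight vector. Math. Oper. Res. 5 (1980)

\bibitem{GK07} Garg, N., K\"onemann, J.: Faster and simpler algorithms for multicommodity
flow and other fractional packing problems. SIAM J. Comput. 37 (2007)

\bibitem{GK94} Grigoriadis, M.D., Khachiyan, L.G.: Fast approximation schemes for convex
programs with many blocks and coupling constraints. SIAM J. Optim. 4 (1994)

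\bibitem{GLS88} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and
Combinatorial Optimization. Springer (1988)

\bibitem{HAHS24} Hartman, E., Aumann, Y., Hassidim, A., Segal-Halevi, E.: Reducing
leximin fairness to utilitarian optimization. arXiv:2409.10395 (2024)

\bibitem{HHAS23} Hartman, E., Hassidim, A., Aumann, Y., Segal-Halevi, E.: Leximin
approximation: from single-objective to multi-objective. arXiv:2303.12506 (2023)

\bibitem{Jia22} Jiang, H.: Minimizing convex functions with rational minimizers. J. ACM
70 (2022)

\bibitem{Kha90} Khachiyan, L.G.: An inequality for the volume of inscribed ellipsoids.
Discrete Comput. Geom. 5 (1990)

\bibitem{KT93} Khachiyan, L.G., Todd, M.J.: On the complexity of approximating the
maximal inscribed ellipsoid for a polytope. Math. Program. 61 (1993)

\bibitem{Kol26} Kolmogorov, V.: Multiplicative weights for mixed block constraints and
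maximum multicommodity flow. arXiv:2611.01920 (2026)

\bibitem{LPS21} Liu, A., Paes Leme, R., Schneider, J.: Optimal contextual pricing and
extensions. In: SODA (2021)

\bibitem{MT94} Maass, W., Tur\'an, G.: How fast can a threshold gate learn? In:
Computational Learning Theory and Natural Learning Systems, vol.~1. MIT Press (1994)

\bibitem{Meg74} Megiddo, N.: Optimal flows in networks with multiple sources and sinks.
Math. Program. 7 (1974)

\bibitem{MRV11} M\"uller, D., Radke, K., Vygen, J.: Faster min-max resource sharing in
theory and practice. Math. Program. Comput. 3 (2011)

\bibitem{NO07} Nace, D., Orlin, J.B.: Lexicographically minimum and maximum load linear
programming problems. Oper. Res. 55 (2007)

\bibitem{NY83} Nemirovski, A.S., Yudin, D.B.: Problem Complexity and Method Efficiency
in Optimization. Wiley (1983)

\bibitem{TKE88} Tarasov, S.P., Khachiyan, L.G., Erlikh, I.I.: The method of inscribed
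ellipsoids. Soviet Math. Dokl. 37 (1988)

\bibitem{Vai96} Vaidya, P.M.: A new algorithm for minimizing convex functions over convex
sets. Math. Program. 73 (1996)
\end{thebibliography}
\end{document}
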